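\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}

\title{Straight-Line Programs in Finite Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{SUMMARY}\end{center}
Every element of a quasigroup of order $n$ can be computed from any set of
generators with $O(\log^2 n/\log\log n)$ multiplications. In some commutative
loops this many operations are necessary, even when division is allowed. As a
consequence, the smallest depth-two circuit for the quasigroup membership
problem has size $\exp\Theta(\log^3 n/\log\log n)$.

\section{Introduction}
By the reachability lemma of Babai and Szemer\'edi (1984), every element of a
group of order $n$ can be computed from any generators in at most
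$(1+\log n)^2$ steps. (Logarithms are to base 2.) We find the exact order of
the worst case when the associative law is dropped.

\medskip\noindent
EXAMPLE 1.
A finite {\sl quasigroup} is a set $Q$ with a multiplication whose table is a
Latin square, and a {\sl loop} is a quasigroup with an identity. In the
relation $ab=c$, any two of the elements determine the third, so there is a
left and a right division. For $X\subseteq Q$ let $\langle X\rangle$ be the
closure of $X$ under multiplication. By finiteness it is also closed under
both divisions.

A (straight-line) {\sl program} over $X$ is a sequence in which each entry
belongs to $X$ or is a product of two earlier entries, not necessarily
distinct. A {\sl program with divisions} may also use quotients. A program
{\sl computes} its entries, and its {\sl length} is the number of entries. Let
$\ell(n)$ be the least $L$ such that, whenever $|Q|\le n$ and
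$g\in\langle X\rangle$, some program over $X$ of length at most $L$ computes
$g$. Define $\ell^*(n)\le\ell(n)$ in the same way for programs with divisions.

Collins, Grochow, Levet and Wei{\ss} (2024) extended the reachability lemma by
proving that $\ell^*(n)=O(\log^2n)$. Cyclic groups give a lower bound of order
$\log n$. These are the best bounds known to us. Is the second logarithmic
factor needed? Theorems 1 and 2 below show that $\ell(n)$ and $\ell^*(n)$ are
both of order $\log^2n/\log\log n$.

\medskip\noindent
EXAMPLE 2.
A Steiner triple system is a family of three-element blocks on $v$ points that
covers each pair exactly once. Starting from a set of marked points, one may
choose a block with two marked points and mark the third. If a point can be
marked at all, how many blocks are needed to reach it? This is a special case
of Example 1, and the worst case turns out to have the same order.

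\medskip\noindent
EXAMPLE 3.
In the {\sl membership problem} one is given the table of a quasigroup of
order $n$, a subset $X$ and an element $g$, and must decide whether
$g\in\langle X\rangle$. Collins et al.\ (2024) solved it with circuits of
constant depth and quasipolynomial size. They pointed out that lower bounds
for this and related problems were unknown even in depth two. We determine the
logarithm of the optimal size in depth two up to a constant factor.

\section{Length of a shortest program}

Let $Q$ be a finite quasigroup generated by $X$. For $U,V\subseteq Q$ put
$UV=\{uv: u\in U,\,v\in V\}$ and
\[
F(U)=U\cup UU\cup X .
\]
Write $F^i$ for the $i$th iterate of $F$. Given a program $P$ over $X$, the
{\sl cost} of an element is the least number of entries that must be appended
to $P$ to compute it. Costs do not increase when $P$ is extended, and the cost
of $ab$ is at most one more than the sum of the costs of $a$ and $b$. So if
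all elements of $U$ have cost at most $c$, those of $F(U)$ have cost at most
$2c+1$ and those of $F^3(U)$ at most $8c+7$.

The upper bound alternates two operations. The first enlarges a set by a
constant factor with one more multiplication, as in Babai and Szemer\'edi
(1984). The second replaces a run of these multiplications by a single one,
whose right factor comes from a stored table. This use of tables goes back to
Brauer (1939) and Arlazarov et al.\ (1970). Without associativity the factors
in a run cannot be multiplied together in advance, so we use the run only as a
source of random elements and build the table from those.

Two counting facts are needed. A growth property like the first underlies
Wolf's (1994) logarithmic bound on the depth of expressions in quasigroups.
The second is a form of the subproduct argument of Erd\H{o}s and R\'enyi
(1965), which was carried over to quasigroups by Chattopadhyay, Tor\'an and
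Wagner (2013).

\begin{lemma} \label{le:growth}
If $U$ is non-empty and $F(U)\ne Q$, there is a $z\in F^3(U)$ with
$|U\cup Uz|\ge\frac43|U|$.
\end{lemma}
\noindent PROOF.
Put $B=F(U)$, $C=F^2(U)$, $D=F^3(U)$ and $r=|C\setminus B|$. If $r=0$, then $B$
is closed and contains $X$, so $B=Q$. Hence $r>0$. Classify the cells of
$C\times C$ in the multiplication table by their entries, all of which lie in
$D$. An element occurs at most once in each row and each column.

An element of $B$ therefore fills at most $|C|$ of these cells. An element of
$C\setminus B$ is not in $UU$, so it occurs only in rows or columns indexed by
$C\setminus U$, and fills at most $2(|C|-|U|)$ cells. An element of
$D\setminus C$ is not in $BB$, and in the same way fills at most $2r$ cells.
Thus
\[
|C|^2\le |B||C|+2r(|C|-|U|)+2r(|D|-|C|).
\]
Since $|C|^2-|B||C|=r|C|$, this gives $|D|\ge|U|+|C|/2\ge\frac32|U|$.

Now let $z$ be uniform on $D$. For each $u\in U$ the product $uz$ is uniform
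on a set of size $|D|$, so it lies outside $U$ with probability at least
$1/3$. As $u\mapsto uz$ is injective, some $z$ has
$|Uz\setminus U|\ge|U|/3$. \qed

\medskip
For $z_1,\ldots,z_k\in Q$ and non-empty $I\subseteq\{1,\ldots,k\}$, define the
{\sl subproduct} $w_I$ by $w_{\{i\}}=z_i$ and $w_{I\cup\{i\}}=w_Iz_i$ for
$i>\max I$.

\begin{lemma} \label{le:table}
Let $V,T\subseteq Q$ be non-empty, with $|T|\ge 2^k|V|$. There are
$z_1,\ldots,z_k\in T$ whose set $W$ of subproducts satisfies
$|VW|\ge(2^k-1)|V|/2$.
\end{lemma}
\noindent PROOF.
Choose the $z_i$ independently and uniformly from $T$. There are
$N=(2^k-1)|V|\le|T|$ pairs $(v,I)$ with $v\in V$. Consider two different ones,
$(v,I)$ and $(v',I')$. If $I=I'$, then $vw_I\ne v'w_{I'}$. Otherwise we may
suppose that some $i$ lies in $I\setminus I'$. With the other variables fixed,
$vw_I$ is obtained from $z_i$ by left and right multiplications, so it is an
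injective function of $z_i$, while $v'w_{I'}$ is constant. The two products
therefore agree with probability at most $1/|T|$.

Let $\nu(q)$ count the pairs with $vw_I=q$. The expectation of
$\sum_q\nu(q)^2$ is at most $N+N^2/|T|\le2N$. For a choice of the $z_i$ with
$\sum_q\nu(q)^2\le2N$, the Cauchy--Schwarz inequality gives
$N^2\le 2N|VW|$. \qed

\begin{theorem} \label{th:upper}
Let $X$ generate a quasigroup $Q$ of order at most $n$. There is a program
over $X$, without divisions, of length at most
\[
(26+o(1))\,\frac{\log^2n}{\log\log n},
\]
with respect to which every element of $Q$ has cost at most
$(2+o(1))\log n/\log\log n$. The error terms tend to zero as $n\to\infty$,
uniformly in $Q$ and $X$.
\end{theorem}
\noindent PROOF.
Let $k=\lfloor\log\log n\rfloor$, which we may assume is at least 3. We build
the program $P$ in stages $j=0,1,\ldots$. At the start of stage $j$ we have a
set $V_j$ such that
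\begin{equation} \label{eq:stage}
|V_j|\ge2^{(k-2)j}\quad\mbox{and every element of $V_j$ has cost at most $j$.}
\end{equation}
Initially $P$ consists of one generator, and $V_0$ contains just that element.
Each stage has two parts.

(a) Put $T_0=V_j$. For $i=0,\ldots,3k-1$ in turn, we have a set $T_i$ whose
elements have cost at most $j+i$. If $F(T_i)=Q$, stop the whole construction.
Otherwise take $z$ from Lemma~\ref{le:growth} with $U=T_i$, and compute it by
appending at most $8(j+i)+7$ entries to $P$. The elements of
$T_{i+1}=T_i\cup T_iz$ then have cost at most $j+i+1$. If we have not stopped,
\[
|T_{3k}|\ge(4/3)^{3k}|V_j|\ge2^k|V_j|.
\]

(b) Apply Lemma~\ref{le:table} with $V=V_j$ and $T=T_{3k}$. Compute
$z_1,\ldots,z_k$ by appending at most $k(j+3k)$ entries. Then append their
subproducts, which takes at most $2^k$ entries. Put $V_{j+1}=V_jW$. All of $W$
is now in $P$, so the elements of $V_{j+1}$ have cost at most $j+1$. Also
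$|V_{j+1}|\ge2^{k-2}|V_j|$, so (\ref{eq:stage}) holds for $j+1$.

Since $|V_j|\le n$, the construction stops in some stage
$j\le J=(\log n)/(k-2)$. At that point $Q=F(T_i)$, so every element has cost
at most $2(J+3k)+1$. In each stage, part (a) appends at most $24k(J+3k)$
entries and part (b) at most $k(J+3k)+2^k$. The length of $P$ is therefore at
most
\[
1+(J+1)\big[25k(J+3k)+2^k\big].
\]
The theorem follows because $J\sim\log n/\log\log n$, $kJ\sim\log n$ and
$2^k\le\log n$. \qed

\medskip
For the lower bound we alter the table of an abelian group in a small fraction
of its cells, in such a way that a program must reach each of $m$ separate
alterations. The counting at the end is the standard one for addition chains
(Erd\H{o}s (1960), Pippenger (1980)).

\begin{theorem} \label{th:lower}
Let $m$ be sufficiently large, and let $A$ be an abelian group of order $2^m$
generated by a set $Y$ with $|Y|\le m$. There are a commutative loop on
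$A\times\F_2^m$, generated by $X=Y\times\{0\}$, and an element $g$ of this
loop, such that every program with divisions that computes $g$ from $X$ has
length greater than $m^2/(3\log m)$.
\end{theorem}
\noindent PROOF.
Call $(x_1,y_1,\ldots,x_m,y_m)\in A^{2m}$ {\sl admissible} if the $3m$
elements $x_j$, $y_j$, $x_j+y_j$ are distinct and non-zero. When the
coordinates are chosen in order, each has at most $6m$ forbidden values. So
there are at least $2^{2m(m-1)}$ admissible tuples.

Given an admissible tuple, put $B_j=\{x_j,y_j,x_j+y_j\}$, and let
$e_1,\ldots,e_m$ be the standard basis of $\F_2^m$. Set $\varphi(x,y)=e_j$ if
$x$ and $y$ are distinct members of $B_j$, and $\varphi(x,y)=0$ if this holds
for no $j$. The rule
\begin{equation} \label{eq:loop}
(x,u)(y,v)=\big(x+y,\;u+v+\varphi(x,y)\big)
\end{equation}
defines a commutative loop with identity $(0,0)$, in which
$(x,u)(0,v)=(x,u+v)$.

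We first check that $X$ generates it. Every element of $A$ is the first
component of some element of $\langle X\rangle$. Fix $j$, and choose $z\in A$
such that neither $z$ nor $y_j+z$ lies in any $B_i$. Take
$a,b,c\in\langle X\rangle$ with first components $x_j,y_j,z$. Then $(ab)c$ and
$a(bc)$ have the same first component, and their second components differ by
\[
\varphi(x_j,y_j)+\varphi(x_j+y_j,z)+\varphi(y_j,z)+\varphi(x_j,y_j+z)=e_j .
\]
Their quotient $(0,e_j)$ thus lies in $\langle X\rangle$. As this holds for
every $j$, the set $\langle X\rangle$ is the whole loop.

Let $g=(0,e_1+\cdots+e_m)$ and $L=\lfloor m^2/(3\log m)\rfloor$. Suppose that
a program with divisions of length at most $L$ computes $g$. By repeating a
generator we may take its length to be exactly $L$. For each $j$, consider the
first entry whose second component has $j$th coordinate 1. It is not in $X$.
Together with its two operands, in some order, it satisfies a relation
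$pp'=p''$, and exactly one of $p,p',p''$ has that coordinate equal to 1. By
(\ref{eq:loop}), the first components of $p$ and $p'$ are distinct members of
$B_j$.

The first components of the entries form a program in $A$ over $Y$ that uses
sums and differences. There are at most $(m+2L^2)^L\le m^{4L}$ such programs,
and the collection of them does not depend on $\varphi$. Given the program,
$(x_j,y_j)$ is determined by the positions of two members of $B_j$ and by
which of $x_j,y_j,x_j+y_j$ they are. This leaves at most $6L^2\le m^4$
possibilities for each $j$. Hence the number of admissible tuples for which
$g$ has a program of length at most $L$ is at most
\[
m^{4(L+m)}\le2^{4m^2/3+4m\log m}<2^{2m(m-1)} .
\]
Any remaining admissible tuple gives the required loop. \qed

\section{Applications}

\noindent
EXAMPLE 1.
Apply Theorem~\ref{th:upper} to $\langle X\rangle$, and
Theorem~\ref{th:lower} with $m=\lfloor\frac12\log n\rfloor$. The result is
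\[
\Big(\frac1{12}-o(1)\Big)\frac{\log^2n}{\log\log n}
\;\le\;\ell^*(n)\;\le\;\ell(n)\;\le\;
(26+o(1))\frac{\log^2n}{\log\log n}.
\]
In particular, forbidding division changes the worst case by at most a
constant factor. Taking $A$ cyclic shows that the lower bound holds for
commutative loops with a single generator. These loops are central extensions
of one abelian group by another. For solvable {\sl groups}, in contrast,
length $O(\log n)$ is enough (Thumm and Wei{\ss} (2026)).

The cost bound in Theorem~\ref{th:upper} also has the best possible order. If
$|X|$ and the length of $P$ are $(\log n)^{O(1)}$, then for $c\le\log n$ only
$(\log n)^{O(c)}$ elements have cost at most $c$.

\medskip\noindent
EXAMPLE 2.
A Steiner triple system becomes a quasigroup if $pp=p$ and, for $p\ne q$, the
product $pq$ is the third point of the block through $p$ and $q$. By
Theorem~\ref{th:upper}, any point that can be marked can be reached with
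$O(\log^2v/\log\log v)$ blocks.

For the converse, use Theorem~\ref{th:lower} with $A=\F_2^m$ and $Y$ a basis.
Each $B_j\cup\{0\}$ is now a subspace, so $\varphi(x,x+y)=\varphi(x,y)$. It
follows from (\ref{eq:loop}) that $pp$ is the identity and $p(pq)=q$ for all
$p,q$. The sets $\{p,q,pq\}$, with $p$ and $q$ distinct non-identity elements,
therefore form a Steiner triple system on $v=4^m-1$ points. Marking a point is
a multiplication in the loop, and the other multiplications produce no new
points. So every point can be marked starting from $X$, but reaching $g$ takes
more than $m^2/(3\log m)-m$ blocks.

\medskip\noindent
EXAMPLE 3.
Let $n$ be a power of 2, and name the elements by {\sl labels}, which are
strings of $\log n$ bits. The input consists of the $n^2$ entries of the
table, the characteristic vector of $X$, and the label $g$. A circuit is
required to be correct only when the table is a Latin square. A depth-two
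circuit is a disjunction of terms or a conjunction of clauses in the input
bits and their negations. Its size is the number of terms or clauses.

A {\sl partial Latin square} on a set $M$ is a set of triples (row, column,
entry) in $M^3$, any two of which agree in at most one coordinate. We use the
following result of Evans (1960).

\begin{theorem} \label{th:evans}
A partial Latin square on $M$ extends to a Latin square on any finite set
$M'\supseteq M$ with $|M'|\ge2|M|$.
\end{theorem}

\begin{theorem} \label{th:circuit}
The least size of a depth-two circuit for the membership problem in
quasigroups of order $n$ is $\exp\Theta(\log^3n/\log\log n)$, as $n\to\infty$
through powers of 2.
\end{theorem}
\noindent PROOF.
For the upper bound, list all sequences of at most $\ell(n)$ labels in which
each label is declared either to be in $X$ or to be the product of two
specified earlier ones. For each sequence take the term which asserts that all
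the declarations are true and that the last label is $g$. The disjunction of
these terms is correct, and there are $n^{O(\ell(n))}$ of them.

For the lower bound, let $n$ be large and put
\[
m=\lfloor\tfrac14\log n\rfloor,\qquad
L=\lfloor m^2/(3\log m)\rfloor,\qquad K=n^{1/8}.
\]
Let $Q_0$ be the loop of Theorem~\ref{th:lower} for cyclic $A$, with single
generator $x_0$ and with $g_0$ the element that needs more than $L$ entries.
Its order $4^m$ lies between $\sqrt n/4$ and $\sqrt n$. Let $R$ be the field
with $n/4^m$ elements. Make it a quasigroup by $y*y'=\alpha y+\beta y'$, where
none of $\alpha$, $\beta$, $\alpha+\beta$ is 0 or 1. In the direct product
$Q=Q_0\times R$, the element $x=(x_0,0)$ generates the copy $Q_0\times\{0\}$
of $Q_0$. For each $p\in Q$, each of the equations
\begin{equation} \label{eq:few}
pq=q,\qquad qp=q,\qquad qq=q,\qquad qq=p
\end{equation}
determines the second component of $q$, and so has at most $\sqrt n$
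solutions.

Choose two labels, written 1 and 2, and fix the inputs $X=\{1\}$ and $g=2$. If
the circuit is a disjunction, put $h=(g_0,0)$. If it is a conjunction, replace
it by its negation, and let $h$ be any element outside $Q_0\times\{0\}$. Let
$\pi$ be a uniformly random bijection from $Q$ to the labels subject to
$\pi(x)=1$ and $\pi(h)=2$, and let $T_\pi$ be the resulting table. In both
cases we have a disjunction of terms that accepts every $T_\pi$, and accepts
no Latin square for which the membership question has the opposite answer. It
is enough to show that each term accepts $T_\pi$ with probability at most
$n^{-L/4}$, since there must then be at least $n^{L/4}$ terms.

Fix a term. Call a cell {\sl constrained} if the term mentions one of its
bits. At most $n/2$ labels are then allowed in that cell. There are three
cases: (i) more than $K$ cells are constrained; (ii) at most $K$ are, and
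$h\notin\langle x\rangle$; (iii) at most $K$ are, and $h\in\langle x\rangle$.

In case (i) we reveal $\pi$ gradually. Let $E$ be the set of labels whose
preimages are known, initially $\{1,2\}$. As long as $|E|\le\sqrt K$, there is
a constrained cell $(a,b)$ outside $E\times E$. Take the first such cell,
reveal the preimages of $a$ and $b$, and then reveal the label of their
product. This adds at most three labels to $E$, so there are at least
$\lfloor\sqrt K/3\rfloor$ rounds.

In each round, one of $a,b$ is outside $E$. Reveal its preimage $q$ last, so
that $q$ is uniform on at least $n-|E|-1$ elements. By cancellation if
$a\ne b$, and by (\ref{eq:few}), at most $(|E|+2)\sqrt n$ values of $q$ make
the product equal to $q$ or to an element revealed earlier. This has
probability $o(1)$. Otherwise the label of the product is uniform on at least
$n-|E|-2$ labels, and is allowed with probability at most $1/2+o(1)$. Given
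the past, the cell therefore satisfies the term with probability at most
$2/3$. The term accepts with probability at most
$(2/3)^{\lfloor\sqrt K/3\rfloor}\le n^{-L/4}$.

In case (ii) the term accepts no $T_\pi$. Suppose that it did, and let $S$ be
the partial Latin square formed by the constrained cells of that table. Let
$C$ be the smallest set of labels that contains 1 and the entry of every
constrained cell in $C\times C$. Since $|C|\le K+1<|\langle x\rangle|$, the
set $C$ is not closed in $T_\pi$. So some cell of $C\times C$ is
unconstrained. Enter in it a label $f\notin\{1,2\}$ that appears in no triple
of $S$, and enter 2 in the cell $(f,f)$. By Theorem~\ref{th:evans} the result
extends to a Latin square on all $n$ labels. This square satisfies the term
and has $2\in\langle1\rangle$, a contradiction.

In case (iii), call a constrained cell {\sl tight} if at most $\sqrt n$ labels
are allowed in it. Suppose that the term accepts $T_\pi$, and consider the
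triples of $T_\pi$ at the tight cells. Let $C$ be the smallest set of labels
that contains 1 and has the following property: if two coordinates of one of
these triples lie in $C$, so does the third. We claim that $2\in C$.

Assume not. Form a partial Latin square $S$ on the constrained cells as
follows. The tight cells keep their entries. The others receive {\sl new}
labels that are allowed there and differ from one another, from 1 and 2, from
the rows and columns of all constrained cells, and from the tight entries.
This is possible because $3K+2<\sqrt n$. Let $M$ consist of 1, 2 and all
labels that appear in $S$. Let $C'$ consist of $C$ and the new labels placed
in $C\times C$. Then $2\notin C'$, and no triple of $S$ has exactly two
coordinates in $C'$.

By Theorem~\ref{th:evans}, the triples of $S$ that lie entirely in $C'$ extend
to a Latin square on a set $H$ of labels with $|H|=2|C'|$ and $H\cap M=C'$.
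Every other triple of $S$ has at most one coordinate in $H$. These triples can
therefore be added to the square on $H$, giving a partial Latin square on at
most $2|M|\le6K+4$ labels. Apply Theorem~\ref{th:evans} again to extend it to
all $n$ labels. The resulting square satisfies the term, but $H$ is closed,
$1\in H$ and $2\notin H$. This contradiction proves the claim.

Now build up $C$ one label at a time, as $1=c_0,c_1,\ldots,c_t=2$, stopping
when 2 enters. The preimages of these labels form a program with divisions
that computes $h$ from $x$. By the choice of $g_0$ we have $t\ge L$, so
$c_1,\ldots,c_{L-1}$ are distinct and differ from 1 and 2. For each of these
labels, record the tight cell that introduced it, the entry of that cell, and
which coordinate was new. There are at most $(3K\sqrt n)^{L-1}$ possible
records.

A record determines the labels $c_1,\ldots,c_{L-1}$. It also determines their
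preimages, which are found by carrying out the recorded operations in $Q$,
starting from $x$. So $\pi$ agrees with a given record with probability at
most
\[
\frac1{(n-2)(n-3)\cdots(n-L)}\le(2/n)^{L-1}.
\]
The term therefore accepts with probability at most
$(6K/\sqrt n)^{L-1}\le n^{-L/4}$. Since $L$ is of order
$\log^2n/\log\log n$, the proof is complete. \qed

\medskip
We have not determined whether $\ell(n)\log\log n/\log^2n$ has a limit. The
loops of Theorem~\ref{th:lower} are not associative, so the lower bounds here
say nothing about the corresponding problems for groups.

\begin{center} {REFERENCES} \end{center}
\begin{description}

\item Arlazarov, V. L., Dinic, E. A., Kronrod, M. A. and Farad\v{z}ev, I. A.
(1970). On economical construction of the transitive closure of a directed
graph, {\sl Soviet Math. Dokl.} {\bf 11}, 1209--1210.

\item Babai, L. and Szemer\'edi, E. (1984). On the complexity of matrix group
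problems I, in {\sl Proc. 25th IEEE Symposium on Foundations of Computer
Science}, pp. 229--240.

\item Brauer, A. (1939). On addition chains, {\sl Bull. Amer. Math. Soc.}
{\bf 45}, 736--739.

\item Chattopadhyay, A., Tor\'an, J. and Wagner, F. (2013). Graph isomorphism
is not ${\rm AC}^0$-reducible to group isomorphism, {\sl ACM Trans. Comput.
Theory} {\bf 5}, Article 13.

\item Collins, N. A., Grochow, J. A., Levet, M. and Wei{\ss}, A. (2024). On
the constant-depth circuit complexity of generating quasigroups,
arXiv:2402.00133.

\item Erd\H{o}s, P. (1960). Remarks on number theory III. On addition chains,
{\sl Acta Arith.} {\bf 6}, 77--81.

\item Erd\H{o}s, P. and R\'enyi, A. (1965). Probabilistic methods in group
theory, {\sl J. Analyse Math.} {\bf 14}, 127--138.

\item Evans, T. (1960). Embedding incomplete Latin squares, {\sl Amer. Math.
Monthly} {\bf 67}, 958--961.

\item Pippenger, N. (1980). On the evaluation of powers and monomials,
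{\sl SIAM J. Comput.} {\bf 9}, 230--250.

\item Thumm, A. and Wei{\ss}, A. (2026). Efficient compression in semigroups,
in {\sl Proc. 43rd Symposium on Theoretical Aspects of Computer Science}.

\item Wolf, M. J. (1994). Nondeterministic circuits, space complexity and
quasigroups, {\sl Theoret. Comput. Sci.} {\bf 125}, 295--313.

\end{description}

\end{document}
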